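\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZH}{\mathcal Z_{\mathrm{HC}}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\an}{\Phi_{\mathrm{an}}}
\newcommand{\iso}{\Phi_{\mathrm{iso}}}
\newcommand{\Sup}{(U^0_{\mathrm{ev}})^W_{\mathrm{sup}}}

\begin{document}

\title[The Harish-Chandra homomorphism at roots of unity]{On the Harish-Chandra homomorphism for quantum superalgebras at roots of unity and in type $A(1,1)$}
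\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center of the De Concini--Kac form of the quantum superalgebra $U_q(\g)$ of a simple basic Lie superalgebra $\g$, assuming only that $q^{(\beta,\beta)}\neq1$ for all even roots $\beta$. At a root of unity of odd or even order, we construct a basis of the center over the Frobenius center, and we show that the Harish-Chandra homomorphism identifies the Poisson center with an explicit ring of supersymmetric Laurent polynomials. A super version of the De Concini--Kac--Procesi theorem follows. We also settle the case $A(1,1)$ at generic $q$, which was left open by Luo, Wang and Ye.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For generic $q$, the Harish-Chandra homomorphism identifies the center of a quantum group with a ring of Weyl group invariants. At a root of unity the center is much larger. De Concini, Kac and Procesi \cite{DK,DKP} proved that, for odd order, it is the tensor product of the Frobenius center and the Harish-Chandra center over their intersection. Even orders were treated by Tanisaki \cite{Tan}; see also \cite{LTV}.

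For a simple basic Lie superalgebra $\g\ne A(1,1)$ and an indeterminate $q$, Luo, Wang and Ye \cite[Theorem A]{LWY} proved that the center of $U_q(\g)$ is a ring of supersymmetric $W$-invariants. They left $A(1,1)$ undecided. At roots of unity, the center was studied for $\mathfrak{osp}(1|2)$ in \cite{AB} and for $\mathfrak{sl}(2|1)$ in \cite{AAB}. In general type, the subalgebra generated by powers of root vectors and its Poisson geometry are the subject of \cite{An,AAY}. Our aim is to describe the whole center, and to remove from the theorem of \cite{LWY} both the exclusion of $A(1,1)$ and the genericity of $q$.

Let $k$ be an algebraically closed field of characteristic $0$. Let $\g$ be a simple basic Lie superalgebra with $\g_{\bar1}\ne0$, and let $Q$ be the free abelian group on its simple roots. We regard the root system $\Phi=\Phi_{\bar0}\cup\Phi_{\bar1}$ as a subset of $Q$; for $A(n,n)$ this means that we use the roots of $\mathfrak{gl}(n+1|n+1)$. The invariant form is scaled to be integral on $Q$, so the parameter of $D(2,1;\alpha)$ is rational. The Cartan part $U^0=k[\Gamma]$ has basis $K_\mu$, $\mu\in\Gamma$, where either
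\begin{itemize}
\item[(a)] $\Gamma$ is any lattice containing $Q$, with a pairing $\Gamma\times Q\to\ZZ$ extending the form; or
\item[(b)] $\g=A(n,n)$ and $\Gamma=Q/\ZZ\xi$, where $\xi=\sum_i\varepsilon_i-\sum_j\delta_j$.
\end{itemize}
The algebras of \cite{LWY} are those with $\Gamma=Q$ for $\g\neq A(n,n)$, together with case (b). We fix $q\in k^\times$ and a square root $q^{1/2}$, and we assume throughout that
\begin{equation}\label{adm}
q^{(\beta,\beta)}\ne1\qquad\text{for all }\beta\in\Phi_{\bar0}.
\end{equation}
This is the usual condition $q_i^2\ne1$, and it excludes finitely many values.

Let $U=U_q(\g)$ be the De Concini--Kac specialization (Section \ref{spec}) and $\Z$ its center. Let $\pi\colon U=U^-U^0U^+\to U^0$ be the projection, and put $\gamma_\lambda(K_\mu)=q^{(\mu,\lambda)}K_\mu$. The \emph{Harish-Chandra homomorphism} is
\[
\HC=\gamma_{-\rho}\circ\pi\colon\Z\to U^0 .
\]
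If $q$ is a root of unity, then $\Z$ carries a canonical Poisson bracket, and $\ZH$ denotes its Poisson center. Otherwise we put $\ZH=\Z$.

Write $\langle\mu,\beta\rangle=2(\mu,\beta)/(\beta,\beta)$. The Weyl group $W$ acts on
\[
X=\{\mu\in\Gamma\mid\langle\mu,\beta\rangle\in2\ZZ\text{ for all }\beta\in\Phi_{\bar0}\}.
\]
Let $U^0_{\mathrm{sup}}$ consist of the elements $\sum a_\mu K_\mu$ such that
\begin{equation}\label{sup1}
\sum_{j\in\ZZ}a_{\nu+2j\alpha}=0\qquad\text{whenever $\alpha$ is an isotropic root and }q^{(\nu,\alpha)}\ne1 .
\end{equation}
In case (b) with $\g=A(1,1)$ we require in addition, for the same $\alpha$ and $\nu$, that
\begin{equation}\label{sup2}
\sum_{j\in\ZZ}j\,a_{\nu+2j\alpha}=0 .
\end{equation}
Put $\Sup=k[X]^W\cap U^0_{\mathrm{sup}}$.

\begin{thmA}
For all $\g$, $\Gamma$ and $q$ as above, $\HC$ restricts to an isomorphism $\ZH\to\Sup$. In particular, if $q$ is not a root of unity, then in case \textup{(b)}
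\[
\Z\big(U_q(A(1,1))\big)\cong k+(u-v)^2k[u,v],\qquad u=K_1+K_1^{-1},\quad v=K_3+K_3^{-1}.
\]
\end{thmA}

So the description in \cite{LWY} fails for $A(1,1)$, as its authors expected. The center is instead the Grothendieck ring of $A(1,1)$, found by Sergeev and Veselov \cite{SV}, with scalars extended to $k$.

Now let $q$ have finite order $\ell$. Let $\an$ be the set of non-isotropic roots $\beta$ with $\beta/2\notin\Phi$. For a root $\beta$, let $N_\beta$ be the order of $(-1)^{|\beta|}q^{(\beta,\beta)}$. Put
\[
\Gamma_0=\{\mu\in\Gamma\mid q^{(\mu,\alpha)}=1\ \forall\alpha\in Q\},\qquad
\Gamma_1=\{\mu\in\Gamma\mid q^{N_\beta(\mu,\beta)}=1\ \forall\beta\in\an\}.
\]
The \emph{Frobenius center} $\Z_0$ is spanned by the central monomials in the $K_\mu$ and the powers $E_\beta^{N_\beta},F_\beta^{N_\beta}$, $\beta\in\an^+$; Lemma \ref{powers} lists them. Put $J_0=\Z_0\cap\ker\pi$. For $\beta\in\an$ let
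\[
\mathcal A_\beta=\operatorname{span}\big\{K_\mu\big(K_\beta+(-1)^{|\beta|}K_{-\beta}\big)^j\ \big|\ j\ge0,\ q^{(\mu,\beta)}=(-1)^{j|\beta|}\big\}.
\]

\begin{thmB}
Let $q$ be a root of unity.
\begin{enumerate}
\item For $\nu\in\Gamma_1$, the space $\Z\cap\ad(U)K_\nu$ is a line $kC_\nu$. The $C_\nu$, for $\nu$ in a set of representatives of $\Gamma_1/\Gamma_0$, form a basis of $\Z$ over $\Z_0$.
\item The kernel of $\HC$ is $J_0\Z$, and its image is $U^0_{\mathrm{sup}}\cap\bigcap_{\beta\in\an}\mathcal A_\beta$.
\end{enumerate}
\end{thmB}

Call $\Gamma$ \emph{simply connected} if it is as in (a) and $\Gamma\to\operatorname{Hom}(Q,\ZZ)$ is surjective. Recall that type I means $A(m,n)$ or $C(n)$.

\begin{thmC}
Let $q$ have order $\ell$ and let $\Gamma$ be simply connected. Suppose that $\ell$ is odd or that $\g$ is of type \textup{I}. Then $R=\Z_0\cap\ZH$ is isomorphic to $k[X\cap\Gamma_0]^W$, and multiplication is an isomorphism $\Z_0\otimes_R\ZH\to\Z$.
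\end{thmC}

In type II at even order, Theorems A and B hold but the tensor decomposition can fail (Example \ref{ex1}). Moreover, in contrast with \cite{DKP}, one cannot replace $\ZH$ by the specialization of the generic center (Example \ref{ex2}).

Besides \cite{LWY}, the closest work is that of Batra and Yamane \cite{BY1,BY2} on the weight zero center of the double of a Nichols algebra. When $q$ is not a root of unity and $\g\ne A(1,1)$, Theorem A is essentially contained in \cite{LWY,BY1}. At a root of unity, their algebra corresponds to the quotient $\bar U$ of $U$ in which the powers $E_\beta^{N_\beta},F_\beta^{N_\beta}$ vanish, and the conditions in Theorem B(2) are counterparts of their equations. The point of Theorem B is that all solutions lift to $U$, and that the lifts generate $\Z$ over $\Z_0$.

The proofs of \cite{DKP} use the normality of the center, which is not available here. We proceed in three steps. First, we prove that $\ad(U)K_\nu$ is the endomorphism space of a simple module, as in the theorem of Joseph and Letzter \cite{JL} for generic quantum groups. A comodule argument, in the spirit of Radford \cite{Ra}, shows that these spaces stay independent in every fiber over $\Z_0$. Second, we compute $\HC(\Z)$ in codimension one. This adapts Kac's method \cite{Kac,Go} and the parabolic reduction of \cite{FP}. Third, we construct Poisson central elements as fractions of specialized generic central elements, and prove that these fractions have no poles.

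Section \ref{s2} sets up the algebras. Section \ref{s3} constructs the $C_\nu$, and Section \ref{s4} describes the image of $\HC$; together they prove Theorem B. Theorems A and C are proved in Sections \ref{s5} and \ref{s6}.

\medskip
\noindent\textbf{Notations and terminologies.} Brackets and centers are taken in the super sense, and $|\cdot|$ denotes parity. ``Weight'' refers to the $Q$-grading. The symbol $\doteq$ means equality up to a nonzero scalar. We write $\iso$ for the set of isotropic roots, $(j)_c=1+c+\dots+c^{j-1}$, and $\chi(\alpha,\beta)=(-1)^{|\alpha||\beta|}q^{(\alpha,\beta)}$.

\section{Lie superalgebras and quantum superalgebras}\label{s2}

\subsection{Root data}
A root $\beta$ is \emph{reduced} if $\beta/2\notin\Phi$. Let $\Pi=\{\alpha_1,\dots,\alpha_r\}$ be any simple system, and let $\alpha\ne\alpha'$ lie in $\Pi$. If $\alpha$ is not isotropic, put $m(\alpha,\alpha')=-\langle\alpha',\alpha\rangle$. If $\alpha$ is isotropic, put $m(\alpha,\alpha')=1$ when $(\alpha,\alpha')\ne0$, and $0$ otherwise. The reflected simple system is
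\[
\Pi^\alpha=\{-\alpha\}\cup\{\alpha'+m(\alpha,\alpha')\alpha\mid\alpha'\ne\alpha\}.
\]
Condition \eqref{adm} implies that $\chi(\alpha,\alpha)\neq1$ and
\begin{equation}\label{units}
(j)_{\chi(\alpha,\alpha)}\ne0,\qquad \chi(\alpha,\alpha)^{j-1}\chi(\alpha,\alpha')^2-1\ne0\qquad(1\le j\le m(\alpha,\alpha')).
\end{equation}
Indeed, for non-isotropic $\alpha$ this says that $N_\alpha>\max(1,m(\alpha,\alpha'))$. If $\alpha$ is even, inspection of the root systems shows that each $j(\alpha,\alpha)$ in question divides the square length of an even root. If $\alpha$ is odd, then $m(\alpha,\alpha')\le2$ and we use the even root $2\alpha$. For isotropic $\alpha$ the condition is $q^{2(\alpha,\alpha')}\ne1$. It follows from the previous case if $\alpha'$ is not isotropic, and from \eqref{adm} for $\alpha+\alpha'$ otherwise.

A \emph{chain} is a sequence $\Pi_1=\Pi$, $\Pi_{j+1}=\Pi_j^{\beta_j}$ with $\beta_j\in\Pi_j\cap\Phi^+$, ending at $\Pi_{\kappa+1}=-\Pi$. Any initial segment extends to a chain, and $\beta_1,\dots,\beta_\kappa$ are the positive reduced roots.

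\subsection{Quantum superalgebras}
Consider generators $E_i,F_i$ of parity $|\alpha_i|$ and $K_\mu$, with $K_i=K_{\alpha_i}$, $K_0=1$ and
\begin{gather*}
K_\mu K_\nu=K_{\mu+\nu},\qquad K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\\
[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}).
\end{gather*}
The $K_\mu$ are group-like, $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=1\otimes F_i+F_i\otimes K_i^{-1}$. For $w$ of weight $\mu$,
\begin{equation}\label{ad}
\ad(E_i)w=E_iw-\chi(\alpha_i,\mu)wE_i,\qquad \ad(F_i)w=[F_i,w]K_i .
\end{equation}
A superscript $\natural$ will denote the common kernel of the operators \eqref{ad}. For $x$ in the positive part and $y$ in the negative part, define skew derivations $r_i,r_i'$ by
\[
[x,F_i]=r_i(x)K_i-K_i^{-1}r_i'(x),\qquad [E_i,y]=K_ir_i(y)-r_i'(y)K_i^{-1}.
\]
Up to nonzero scalars depending on the weight, they are the components of $\Delta$ in which one tensor factor has weight $\pm\alpha_i$.

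Let $\bar U=\bar U^-U^0\bar U^+$ be the quotient in which $\bar U^\pm$ are Nichols algebras. This means that the common kernel of the $r_i$, and likewise that of the $r_i'$, consists of scalars. Let $U_t$ be the same algebra over $k(t^{1/2})$, with an indeterminate $t$ in place of $q$. Up to rescaling the $E_i$, this is the quantum superalgebra of \cite{Ya,LWY}.

We use three known facts about $\bar U$ and $U_t$. They are proved in \cite{He,HY} for doubles of Nichols algebras. To translate, adjoin the parity operator $\varsigma$ and substitute $E_i$, $F_i\varsigma^{|\alpha_i|}$, $K_i^{\pm1}\varsigma^{|\alpha_i|}$ for the generators used there. By \eqref{units}, the reflections of \cite{He,HY} are the maps $\Pi\mapsto\Pi^\alpha$.

\begin{itemize}
\item[(F1)] (\cite{He}; see also \cite{Ya}.) The algebras attached to $\Pi^\alpha$ and $\Pi$ are isomorphic by a map preserving weights and fixing $U^0$. It sends $E_{-\alpha},F_{-\alpha}$ to multiples of $F_\alpha K_\alpha,K_\alpha^{-1}E_\alpha$. It sends the other generators to multiples of iterated $q$-commutators of $E_\alpha$ with $E_{\alpha'}$, or of $F_\alpha$ with $F_{\alpha'}$. The formulas for this map and its inverse are uniform in the parameter, and their denominators are products of the quantities \eqref{units}.
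\item[(F2)] (\cite[Section 4]{HY}.) Identify the algebras along a chain, and let $E_{\beta_j},F_{\beta_j}$ be the generators attached to $\beta_j\in\Pi_j$. The monomials
\[
E_{\beta_1}^{a_1}\cdots E_{\beta_\kappa}^{a_\kappa},\qquad F_{\beta_\kappa}^{a_\kappa}\cdots F_{\beta_1}^{a_1}\qquad(0\le a_j<N_{\beta_j})
\]
are bases of the positive and negative parts. Here $N_\beta=2$ for $\beta\in\iso$, and $N_\beta=\infty$ for $\beta\in\an$ if the parameter is not a root of unity.
\item[(F3)] (\cite{HY}.) In each weight, the determinant of the Shapovalov form $(x,y)\mapsto\pi(xy)$ is a unit times a product of elements $K_{2\beta}-c$, with $\beta$ a root and $c$ a scalar. In particular it is nonzero.
\end{itemize}

\begin{lemma}\label{faith}
The module $\mathcal V=\bar U/\sum_i\bar UE_i$ is faithful. The space $\bar U^\natural$ has weight zero and is the center of $\bar U$. On it, $\pi$ is an injective algebra homomorphism.
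\end{lemma}

\begin{proof}
Suppose that $\sum_bw_bx_b$ kills $\mathcal V$, where the $x_b$ are a homogeneous basis of $\bar U^+$ and $w_b\in\bar U^-U^0$. Take $\beta$ minimal among the weights of the $x_b$ with $w_b\ne0$. Acting on $\bar U^-_{-\beta}\cdot1$ contradicts (F3).

By (F3) again, the vectors of $\mathcal V$ killed by all $E_i$ form $U^0\cdot1$. A homogeneous $w\in\bar U^\natural$ commutes with every generator up to a nonzero scalar. Hence $w\cdot1=\pi(w)\cdot1$, and $\pi(w)=0$ forces $w\mathcal V=0$. The assertions follow.
\end{proof}

\subsection{Specialization}\label{spec}
Let $\bA$ be the local ring of $k[t^{1/2}]$ at $t^{1/2}=q^{1/2}$, with uniformizer $h=t-q$. Let $U_\bA\subset U_t$ be the $\bA$-subalgebra generated by all $E_i,F_i,K_\mu$, and put $U=U_\bA/hU_\bA$. Both have triangular decompositions. By (F1) and \eqref{units}, neither algebra depends on $\Pi$. The relations of $U^\pm$ are stable under the $r_i$, so there is a surjection of Hopf superalgebras $U\to\bar U$.

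\begin{lemma}\label{pbw}
The PBW bases \textup{(F2)} of $U_t^\pm$ are $\bA$-bases of $U_\bA^\pm$. In particular $U=\bar U$ if $q$ is not a root of unity.
\end{lemma}

\begin{proof}
The weight spaces of $U^\pm_\bA$ are free of the right rank, so it suffices to prove linear independence in $U$. Write a relation as $\sum_aE_{\beta_1}^aw_a=0$, where the $w_a$ involve only $E_{\beta_2},\dots,E_{\beta_\kappa}$. Relative to $\Pi_2$, the $w_a$ lie in $U^+$, while the $E_{\beta_1}^a$ are linearly independent elements of $U^-U^0$. Hence all $w_a$ vanish, and we continue with $\Pi_2$. The negative part is symmetric.
\end{proof}

\subsection{Powers of root vectors}
Let $q$ have finite order $\ell$. For $\beta\in\an^+$ put
\[
x_\beta=E_\beta^{N_\beta},\qquad y_\beta=F_\beta^{N_\beta}K_{N_\beta\beta}.
\]
Let $J$ be the ideal of $U$ generated by these elements, and $Y$ the subalgebra generated by them and $k[\Gamma_0]$. Let $Z^+$ and $Z^-$ be generated by the $E_\beta^{N_\beta}$ and by the $F_\beta^{N_\beta}$ respectively, and put $\hat Y=Z^-U^0Z^+$.

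An automorphism is \emph{diagonal} if it rescales each $E_i,F_i,K_\mu$. By (F1), this notion does not depend on $\Pi$. An element $w$ is \emph{quasi-central} if there is a diagonal $\sigma$ with $wa=\sigma(a)w$ for all $a\in U$. Most of the next lemma goes back to Angiono \cite{An}. We prove it in the form we need.

\begin{lemma}\label{powers}
\begin{enumerate}
\item The $x_\beta,y_\beta$ are quasi-central and $U/J=\bar U$. The algebras $Y$ and $\hat Y$ are domains with monomial bases, and $U$ is free of finite rank over $Y$.
\item In $U^\pm$ we have $Z^\pm=\bigcap_i\ker r_i=\bigcap_i\ker r'_i$, and $Z^\pm$ contains all homogeneous quasi-central elements of $U^\pm$. The $Z^\pm U^0$ are subbialgebras, and $\hat Y$ does not depend on $\Pi$.
\item We have $Y\subset U^\natural$ and $2N_\beta\beta\in\Gamma_0$. The element $F_\beta^{N_\beta}$ supercommutes with all $E_i$ and $F_iK_i$.
\item The algebra $\Z_0=\Z\cap\hat Y$ is spanned by the monomials of $Y$ that commute with $U^0$. It is a finitely generated normal domain with finite class group.
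\end{enumerate}
\end{lemma}

\begin{proof}
(1) To prove quasi-centrality we may assume that $\beta$ is simple. Then $E_\beta^{N_\beta}$ is skew-primitive and supercommutes with all $F_i$. Since $N_\beta>m(\beta,\alpha')$, the Serre relations give $\ad(E_\beta^{N_\beta})E_{\alpha'}=0$. So $x_\beta$ is quasi-central, and $y_\beta$ is treated in the same way. Lemma \ref{pbw} now gives the bases.

Let $x\in U^+$ be homogeneous and quasi-central. Compare $xF_i\doteq F_ix$ with $[x,F_i]\in U^0U^+$. This gives $[x,F_i]=0$, that is, $r_i(x)=r'_i(x)=0$. The same holds in $U^-$. Thus $J$ maps to zero in $\bar U$, and $U/J=\bar U$ by (F2).

(2) We have just seen that $Z^+$ is killed by all $r_i$ and $r_i'$. Let $x$ be killed by one of these two families. After subtracting an element of $Z^+$, write $x=\sum_ww\,x_w$. Here $w$ runs over monomials in the $x_\beta$, and $x_w$ is a combination of nonconstant monomials as in (F2). Take $w$ of least degree with $x_w\ne0$. The image of $x_w$ in $\bar U^+$ is then killed by the same family, which is impossible. Hence $x\in Z^+$.

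By coassociativity, one of the two common kernels is a left coideal of the braided coalgebra $U^+$ and the other is a right coideal. So $Z^+U^0$ is a subbialgebra. The same arguments apply to $Z^-$.

In particular $Z^\pm$ do not depend on the chain. Compare a chain starting with $\beta_1=\alpha$ with the chain $\Pi_2,\dots,\Pi_{\kappa+1},-\Pi_2$. They have the same root vectors, except that $E_\alpha,F_\alpha$ are replaced by multiples of $F_\alpha K_\alpha,K_\alpha^{-1}E_\alpha$. So $\Pi$ and $\Pi^\alpha$ give the same $\hat Y$.

(3) If a diagonal automorphism multiplies $E_i,F_i,K_i$ by $a,b,c$, then $ab=c=c^{-1}$. Put $\mu=N_\beta\beta$ and $\epsilon=(-1)^{|\mu||\alpha_i|}$. For $x_\beta$ we have $b=\epsilon$ and $c=q^{-(\mu,\alpha_i)}$. Hence $2\mu\in\Gamma_0$ and $a=\chi(\mu,\alpha_i)^{-1}$, so $x_\beta\in U^\natural$. For $F_\beta^{N_\beta}$ we have $a=\epsilon$, hence $bc=\epsilon$. It follows that $b=\epsilon$ for $y_\beta$, and $y_\beta\in U^\natural$ as before.

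(4) The monomials of $\hat Y$ are quasi-central, so $\Z\cap\hat Y$ is spanned by monomials. For a monomial $w\in Y$, the element $wK_\mu$ supercommutes with all $F_i$ exactly when $\mu\in\Gamma_0$. An element of $U^\natural$ is central exactly when it commutes with $U^0$. Central monomials are even, because their squares are nonzero. So $\Z_0$ is the algebra of the intersection of $\ZZ_{\ge0}^{2|\an^+|}\times\Gamma_0$ with a subgroup of finite index. This is a normal simplicial toric ring.
\end{proof}

By \eqref{ad} and part (3), left multiplication by a homogeneous element of $Y$ commutes with $\ad(E_i)$ and $\ad(F_i)$ up to nonzero scalars.

\section{Constructing central elements}\label{s3}

In this section $q$ has finite order $\ell$.

\subsection{The adjoint module generated by $K_\nu$}
Let $U'\subset U$ be generated by the $E_i,F_i,K_i^{\pm1}$. Fix $\nu\in\Gamma_1$. Consider the $Q$-graded Verma module $U^-v$ of $U'$ with $K_iv=q^{-(\nu,\alpha_i)/2}v$, and let $L_\nu$ be its simple graded quotient. Put $M_\nu=\ad(U)K_\nu$.

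\begin{proposition}\label{Mnu}
The module $L_\nu$ is finite-dimensional, $M_\nu\cong L_\nu\otimes L_\nu^*$ as $U'$-modules, and $M_\nu\cap\hat Y=kK_\nu$.
\end{proposition}

\begin{proof}
Since $K_\nu$ commutes with the subbialgebras $Z^\pm U^0$, we have $\ad(z)K_\nu=\varepsilon(z)K_\nu$ for $z\in Z^\pm$, where $\varepsilon$ is the counit. Hence $\ad(U^\pm)K_\nu$ is finite-dimensional. Define $\theta^\pm\colon U^\pm\to U^\pm$ by
\[
\ad(x)K_\nu=\theta^+(x)K_\nu,\qquad \ad(y)K_\nu=\theta^-(y)K_{\beta+\nu}\qquad(x\in U^+,\ y\in U^-_{-\beta}).
\]
We claim that
\begin{equation}\label{meet}
\operatorname{Im}\theta^\pm\cap Z^\pm=k .
\end{equation}
Otherwise $wK_\nu\in\ad(U^\pm)K_\nu$ for some nonzero $w\in Y$ of nonzero weight. Then $w\cdot\ad(U^\pm)K_\nu=\ad(U^\pm)(wK_\nu)$ lies in $\ad(U^\pm)K_\nu$. So this finite-dimensional space contains all $w^jK_\nu$, which is absurd.

By \eqref{ad}, we have $\theta^-(F_jy)=\mathsf f_j\theta^-(y)$, where
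\[
\mathsf f_j(y)=F_jy-\chi(\beta,\alpha_j)^{-1}q^{-(\nu,\alpha_j)}yF_j\qquad(y\in U^-_{-\beta}).
\]
Rescale $r_i'$ on each weight space to obtain the operator $\partial_i$ with $\partial_iF_j=\delta_{ij}$ and $\partial_i(yy')=\partial_i(y)y'+\chi(\beta,\alpha_i)^{-1}y\,\partial_i(y')$. Then on $U^-_{-\beta}$,
\[
\partial_i\mathsf f_j-\chi(\alpha_i,\alpha_j)^{-1}\mathsf f_j\partial_i=\delta_{ij}\big(1-q^{-(\nu+2\beta,\alpha_i)}\big).
\]
The operators $-K_iE_i$ and $F_j$ satisfy the same relation on $U^-_{-\beta}v$. By induction on the weight, $yv\mapsto\theta^-(y)$ intertwines $-K_iE_i$ with $\partial_i$. So its kernel is a graded submodule. By \eqref{meet} and Lemma \ref{powers}(2), the only vectors of the quotient killed by all $E_i$ are the multiples of $v$. Hence the quotient is $L_\nu$, and $I^-=\ker\theta^-$ is the annihilator of $v\in L_\nu$ in $U^-$.

The same computation, with $\chi$ and $q^{(\nu,\cdot)}$ inverted, shows that $I^+=\ker\theta^+$ is the annihilator in $U^+$ of the lowest vector $v^*\in L_\nu^*$.

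Let $\mathcal M$ be the quotient of $U'$ by the left ideal generated by $I^+$, $I^-$ and the $K_i-1$. Take homogeneous bases $y_a$ of $U^-/I^-$ and $x_b$ of $U^+/I^+$. Since $yx=\pm xy$ modulo terms of lower degree in the $E_i,F_i$, the products $y_ax_b$ span $\mathcal M$. The vector $v\otimes v^*$ generates $L_\nu\otimes L_\nu^*$ and satisfies the relations of $\mathcal M$. Comparing dimensions gives $\mathcal M\cong L_\nu\otimes L^*_\nu$.

The module $\mathcal M$ also maps onto $M_\nu$. By \eqref{ad}, for $y_a$ of weight $-\beta$,
\[
\ad(y_ax_b)K_\nu\doteq\theta^-(y_a)K_{\beta+\nu}\theta^+(x_b)+\text{terms of lower degree}.
\]
The leading terms are linearly independent, so $\mathcal M\cong M_\nu$. Finally, by \eqref{meet}, the leading term of an element of $M_\nu\cap\hat Y$ must be a multiple of $K_\nu$.
\end{proof}

Let $C_\nu\in M_\nu$ correspond to the identity of $L_\nu$. It is $\ad$-invariant of weight zero, hence central.

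\subsection{Proof of Theorem B(1)}
Let $\nu$ run over representatives of $\Gamma_1/\Gamma_0$, and let $M$ be the external direct sum of the $M_\nu$. Let $\Z_{00}\subset\Z_0$ be the polynomial ring over $k[\Gamma_0]$ in the $x_\beta^{2\ell},y_\beta^{2\ell}$. Then $Y$ is free over $\Z_{00}$, say of rank $e$.

\emph{Step 1: multiplication $Y\otimes M\to U$ is a split injection of $\Z_{00}$-modules.}
Put $\mathfrak u=\bar U/(K_\eta-1\mid\eta\in\Gamma_0)$. The coproduct induces a coaction $\varrho\colon U\to\mathfrak u\otimes U$. Each $M_\nu$ is a subcomodule, because
\[
\Delta(\ad(a)K_\nu)=\sum\pm\,a_{(1)}K_\nu S(a_{(3)})\otimes\ad(a_{(2)})K_\nu .
\]
By Lemma \ref{powers}(2), each monomial of $Y$ spans a subcomodule, and $\Z_{00}$ is coinvariant.

The coalgebra $\mathfrak u$ is pointed. So a simple subcomodule of $U$ is spanned by some $w$ with $\varrho(w)=K_\mu\otimes w$. The components of $\varrho(w)$ in $E_iU^0\otimes U$ and $F_iU^0\otimes U$ vanish, and Lemma \ref{powers}(2) gives $w\in\hat Y$. By Proposition \ref{Mnu}, the socle of $M_\nu$ is therefore $kK_\nu$.

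Let $\mathfrak m$ be a maximal ideal of $\Z_{00}$. Then $(Y/\mathfrak mY)\otimes M\to U/\mathfrak mU$ is a comodule map, and its source has socle $\bigoplus_\nu(Y/\mathfrak mY)\otimes K_\nu$. The $K_\nu$ belong to a $Y$-basis of $U$. So the map is injective on the socle, hence injective. As $\mathfrak m$ is arbitrary, Step 1 follows. The same argument shows that $k[\Gamma_0]\otimes M\to\bar U$ is a split injection of $k[\Gamma_0]$-modules.

\emph{Step 2: a rank estimate.}
Let $U^1$ be generated by the $E_i$, the $F_iK_i$ and $k[\Gamma_1]$, and let $\bar U^1$ be its image in $\bar U$. Since $2Q\subset\Gamma_1$, we have a grading $U=\bigoplus_{\mu\in\Gamma/\Gamma_1}U^1K_\mu$, and $U^1$ is $\ad$-stable. The $F_\beta^{N_\beta}$ are not zero divisors and they supercommute with $U^1$. Commuting a central element with them shows that $\Z\subset U^1$.

The map $\pi$ embeds $\bar U^1\cap\bar U^\natural$ in $k[\Gamma_1]$, so this module has rank at most $[\Gamma_1:\Gamma_0]$ over $k[\Gamma_0]$. By Step 1,
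\begin{equation}\label{barZ}
\bar U^1\cap\bar U^\natural=\bigoplus_\nu k[\Gamma_0]\,C_\nu,\quad\text{a direct summand of }\bar U .
\end{equation}
For a general maximal ideal $\mathfrak n\subset k[\Gamma_0]$, the operators \eqref{ad} on $\bar U^1/\mathfrak n\bar U^1$ thus have a common kernel of dimension $[\Gamma_1:\Gamma_0]$. Let $\mathfrak m$ be generated by $\mathfrak n$ and the $x_\beta^{2\ell},y_\beta^{2\ell}$. The associated graded space of the $J$-adic filtration of $U^1/\mathfrak mU^1$ is a sum of $e$ copies of $\bar U^1/\mathfrak n\bar U^1$. On each copy the operators \eqref{ad} are changed only by nonzero scalars. By semicontinuity, $U^1\cap U^\natural$ has rank at most $e[\Gamma_1:\Gamma_0]$ over $\Z_{00}$.

\emph{Step 3.}
The module $U^1\cap U^\natural$ contains $\bigoplus_\nu YC_\nu$, which is a direct summand of $U$ of rank $e[\Gamma_1:\Gamma_0]$. So the two are equal. Taking the elements that commute with $U^0$ gives $\Z=\bigoplus_\nu\Z_0C_\nu$. Step 1 then gives $\Z\cap M_\nu=kC_\nu$. \qed

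\medskip
In particular $\Z$ is even. By \eqref{barZ} and Lemma \ref{faith}, $\Z$ maps onto $\bar U^1\cap\bar U^\natural$, the kernel of $\HC$ is $J_0\Z$, and $\HC(\Z)$ is free over $k[\Gamma_0]$.

\section{The image of the Harish-Chandra homomorphism}\label{s4}

\subsection{Levi subalgebras}
In this subsection $q$ need not be a root of unity. For $\Sigma\subset\Pi$, let $U_\Sigma$ be generated by $U^0$ and the $E_\alpha,F_\alpha$ with $\alpha\in\Sigma$. The \emph{level} of a weight is the sum of its coefficients on $\Pi\setminus\Sigma$. The level zero subalgebra of $U$ is the direct sum of $U_\Sigma$ and a two-sided ideal, namely its intersection with $U\cdot U_{\mathrm{level}>0}$. The resulting projection $\pi_\Sigma$ is an algebra homomorphism with $\pi\pi_\Sigma=\pi$. The same holds for $U_\bA$ and $\bar U$.

Call $\Sigma$ \emph{small} if it lies in some simple system and $\pm\Sigma$ is the set of all reduced roots on a line of $\mathbb Q\otimes\Gamma$. Distinct positive reduced roots lie on distinct lines, with one exception. For $A(1,1)$ in case (b), the positive odd roots form two pairs
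\[
\{\varepsilon_1-\delta_1,\ \varepsilon_2-\delta_2\},\qquad\{\varepsilon_1-\delta_2,\ \varepsilon_2-\delta_1\},
\]
each with sum $\xi$. Each pair lies in a simple system with three odd roots. So in all cases every reduced root lies in a small set.

Let $\mathcal A_\Sigma$ be the image under $\gamma_{-\rho}\pi$ of the weight zero center of $U_\Sigma$.

\begin{lemma}\label{levi}
\begin{enumerate}
\item If $\Sigma=\{\alpha\}$ with $\alpha\in\an$, then $\mathcal A_\Sigma=\mathcal A_\alpha$.
\item If $\Sigma=\{\alpha\}$ with $\alpha\in\iso$, then $\mathcal A_\Sigma$ is defined by \eqref{sup1} for $\alpha$. If $\Sigma=\{\alpha,\alpha'\}$ is small, then $\mathcal A_\Sigma$ is defined by \eqref{sup1} and \eqref{sup2} for $\alpha$.
\item The map $\HC\colon\Z\to U^0$ does not depend on $\Pi$.
\end{enumerate}
Consequently $\HC(\Z)\subset\bigcap_{\Sigma\text{ small}}\mathcal A_\Sigma=U^0_{\mathrm{sup}}\cap\bigcap_\beta\mathcal A_\beta$.
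\end{lemma}

\begin{proof}
Write $E,F,K$ for $E_\alpha,F_\alpha,K_\alpha$. Recall that $2(\rho,\alpha)=(\alpha,\alpha)$.

(1) Put $\epsilon=(-1)^{|\alpha|}$, $p=q^{(\alpha,\alpha)/2}$ and $c=\epsilon p-p^{-1}\ne0$. The element
\begin{equation}\label{omega}
\Omega=cFE+pK+\epsilon p^{-1}K^{-1}=\epsilon cEF+\epsilon p^{-1}K+pK^{-1}
\end{equation}
satisfies $E\Omega=\epsilon\Omega E$ and $F\Omega=\epsilon\Omega F$. The $K_\mu\Omega^j$ form a basis of the weight zero part of $U_\Sigma$. The central ones are those with $q^{(\mu,\alpha)}=\epsilon^j$, and they span the weight zero center. Finally $\gamma_{-\rho}\pi(\Omega)=K+\epsilon K^{-1}$.

(2) Put $\mathsf Df=(f-\gamma_{-\alpha}f)/(K-K^{-1})$. For $f,g\in U^0$, the element $f+FgE$ commutes with $E$ and $F$ exactly when $g=\mathsf Df$. The condition $\mathsf Df\in U^0$ is \eqref{sup1}.

For a small pair, $E$ and $F$ anticommute with the generators $E'$ and $F'$ attached to $\alpha'$. An element of weight zero has the form
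\[
(f+FgE)+F'(g'+Fg''E)E' .
\]
It commutes with $E,F$ exactly when both parentheses do. By symmetry, it is central exactly when $g=\mathsf Df$, $g'=\mathsf D'f$ and $g''=\mathsf D\mathsf D'f$. Since $\alpha'=\pm\alpha$ in $\Gamma$, the additional requirement is that $(K^2-1)^2$ divide $(1-\gamma_\alpha)^2f$. This is \eqref{sup2}. Both conditions are preserved by $\gamma_{-\rho}$, which fixes $K$.

(3) The systems $\Pi$ and $\Pi^\alpha$ define the same projection $\pi_{\{\alpha\}}$, so we may compare inside $U_{\{\alpha\}}$. Let $\pi',\rho'$ belong to $\Pi^\alpha$. If $\alpha\in\an$, then $\rho'=\rho-\alpha$. By \eqref{omega}, the two images of $K_\mu\Omega^j$ differ by the factor $q^{(\mu,\alpha)}\epsilon^j$, which is $1$ for central elements. If $\alpha\in\iso$, then $\rho'=\rho+\alpha$ and $\pi'(f+F\,\mathsf Df\,E)=\gamma_\alpha f$.
\end{proof}

Let $\mathcal A_\beta^\circ\subset\mathcal A_\beta$ be spanned by those of the given elements for which $(\mu,\beta)=0$. It is the span of the sums $K_{\mu+j\beta}+K_{\mu-j\beta}$ with $(\mu,\beta)=0$ and $j|\beta|$ even. Hence
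\begin{equation}\label{inv}
\bigcap_{\beta\in\an}\mathcal A_\beta^\circ=k[X]^W .
\end{equation}

\subsection{Proof of Theorem B(2)}
Let $q$ have order $\ell$, and let $\p\subset k[\Gamma_0]$ be a prime of height one. The roots $\beta$ with $K_{4\ell\beta}-1\in\p$ lie on one line. So there is a small $\Sigma$ such that $K_{4\ell\beta}-1\notin\p$ for all reduced $\beta\notin\pm\Sigma$.

\begin{proposition}\label{local}
For such $\p$ and $\Sigma$ we have $\mathcal A_\Sigma\cap k[\Gamma_1]\subset\HC(\Z)_\p$.
\end{proposition}

\begin{proof}
By Lemma \ref{levi}(3) we may assume $\Sigma\subset\Pi$. Choose a chain that begins with $\Sigma$. Let $y_a$ and $x_b$ be the monomials (F2) in the $F_\beta$ and in the $E_\beta$ with $\beta\notin\Sigma$. Then $\bar U^+=\bigoplus_b\bar U_\Sigma^+x_b$, and $\mathcal P=\bar U/\bar U\bar U_{\mathrm{level}>0}$ is a free right $\bar U_\Sigma$-module with basis $y_a$. We call the negative of the level the \emph{depth}.

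For $m>0$, consider the square matrix $G_m=(\pi_\Sigma(x_by_a))$, where $x_b$ has level $m$ and $y_a$ has depth $m$. We claim that it is invertible over $(\bar U_\Sigma)_\p$. Extend scalars from $k[\Gamma_0]$ to an algebraic closure of the residue field of $\p$. By Nakayama's lemma, it suffices to show that $G_m$ is injective on column vectors with entries in any simple $\bar U_\Sigma$-module $V$.

A nonzero vector in the kernel gives a nonzero $w\in\mathcal P\otimes_{\bar U_\Sigma}V$ of depth $m$ such that $U^0\bar U^+w$ has no component of depth zero. Choose in this space a $U^0$-eigenvector $w_1$, homogeneous of positive depth and killed by all $E_i$. Define $w_{j+1}=F_{\beta_j}^{a_j}w_j$, with $a_j$ maximal such that this is nonzero. By (F1), $w_j$ is a highest weight vector for $\Pi_j$. With $c=\chi(\beta_j,\beta_j)$ we have
\[
E_{\beta_j}F_{\beta_j}^aw_j\doteq(a)_c\,F_{\beta_j}^{a-1}\big(K_{2\beta_j}-c^{a-1}\big)w_j .
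\]
Since $c^{2\ell}=1$, the choice of $\Sigma$ gives $a_j=N_{\beta_j}-1$ whenever $\beta_j\notin\Sigma$. So the depth of $w_{\kappa+1}$ exceeds the maximal depth of $\mathcal P$. This contradiction proves the claim.

It follows that for each $y_a$ some element of $\bar U_\p$ sends $y_a$ to $1$ and kills the other basis vectors of smaller or equal depth. By induction on the depth, $\bar U_\p\to\operatorname{End}_{\bar U_\Sigma}(\mathcal P)_\p$ is surjective.

Now let $f\in\mathcal A_\Sigma\cap k[\Gamma_1]$ be the image of a central element $z_\Sigma$. Some $z\in\bar U_\p$ acts on $\mathcal P_\p$ as right multiplication by $z_\Sigma$. It then acts on the quotient $\mathcal V_\p$ as right multiplication by $\gamma_\rho f$. By Lemma \ref{faith}, $z$ is central and $\gamma_{-\rho}\pi(z)=f$. Its component in $\bar U^1_\p$ has the same properties, and it lifts to $\Z_\p$ by \eqref{barZ}.
\end{proof}

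From the definitions, $\bigcap_\beta\mathcal A_\beta\subset k[\Gamma_1]$. The free module $\HC(\Z)$ is the intersection of its localizations at the primes of height one. So Lemma \ref{levi} and Proposition \ref{local} give $\HC(\Z)=\bigcap_\Sigma\mathcal A_\Sigma$. The kernel was found in Section \ref{s3}, and Theorem B is proved. \qed

\subsection{Central elements for a generic parameter}
Assume case (a). Let $\mathcal J$ be the space of $f\in k[X]^W$ for which the sums in \eqref{sup1} vanish whenever $(\nu,\alpha)\ne0$. A \emph{height} is an injective homomorphism $\hgt\colon\Gamma\to\mathbb R$ that is positive on $\Pi$.

The existence statement below is essentially in \cite{LWY,BY1}. We need it for every lattice and with a bound. We deduce it from Theorem B by a density argument like that of \cite{HY}.

\begin{proposition}\label{generic}
Every $f\in\mathcal J$ is the Harish-Chandra image of a central element $z_f\in U_t$ of weight zero. If $z_f$ has a nonzero component in $U^-_{-\beta}K_\mu U^+_\beta$, then for every height
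\begin{equation}\label{tight}
\min\hgt(\operatorname{supp}f)\le\hgt(\mu-\beta)\le\hgt(\mu+\beta)\le\max\hgt(\operatorname{supp}f).
\end{equation}
\end{proposition}

\begin{proof}
First let $q$ be any root of unity satisfying \eqref{adm}. By Theorem B and \eqref{inv}, $f$ is the image of a central element $z=\sum z_{\beta,\mu}$ of $\bar U$, with $z_{\beta,\mu}\in\bar U^-_{-\beta}K_\mu\bar U^+_\beta$.

Suppose $z_{\beta,\mu}\ne0$ and $\beta\ne0$. Some $r_i'$, applied to the negative factor, does not kill $z_{\beta,\mu}$. The component of $[E_i,z]=0$ in $\bar U^-_{\alpha_i-\beta}K_{\mu-\alpha_i}\bar U^+_\beta$ shows that $z_{\beta,\mu-2\alpha_i}\ne0$ or $z_{\beta-\alpha_i,\mu-\alpha_i}\ne0$. Either step lowers $\hgt(\mu)$ and does not raise $\hgt(\mu-\beta)$. After finitely many steps we reach $\beta=0$, which proves the first inequality for $z$. The last follows in the same way from $r_i$ and $K_{\mu+\alpha_i}$.

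Only finitely many pairs $(\beta,\mu)$ satisfy \eqref{tight} for all heights. So the existence of $z_f$ is the solvability of a finite linear system over $k(t^{1/2})$ in the PBW coefficients. When $q$ has large order, $U$ and $\bar U$ agree in all degrees involved. Hence the system is solvable at infinitely many values of $t$, and so it is solvable.
\end{proof}

\section{The Harish-Chandra isomorphism}\label{s5}

\subsection{The Poisson center}
In this subsection $q$ has order $\ell$. A tilde denotes a lift to $U_\bA$. The generators $x_\beta,y_\beta$ are lifted by their defining formulas. The Poisson bracket on $\Z$ is
\[
\{z,z'\}=h^{-1}[\tilde z,\tilde z']\bmod h .
\]

\begin{lemma}\label{bracket}
\begin{enumerate}
\item $\Z_0$ is a Poisson subalgebra of $\Z$.
\item For $\beta\in\an^+$ there is a derivation $D_\beta\colon\Z\to U$ that vanishes on $\ZH$ and has the following property. Let $w$ be a weight zero monomial of degree $m$ in the $x$'s and $y$'s. If $y_\beta$ does not occur in $w$, then $D_\beta(w)\in J^m$. If $w\doteq y_\beta w'$, then
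\[
D_\beta(w)\doteq(K_{2N_\beta\beta}-1)\,w'\pmod{J^m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w,w'$ be two of the generators $x_\beta,y_\beta$, with $ww'=cw'w$. Let $b\in U$ be the class of $h^{-1}(\tilde w\tilde w'-c\tilde w'\tilde w)$. We first compute $b$.

Suppose $(w,w')=(x_\beta,y_\beta)$, so that $c=1$. Put $N=N_\beta$ and $\zeta=(-1)^{|\beta|}t^{(\beta,\beta)}$. The rank one commutation formula reads
\[
E_\beta^NF_\beta^N=\sum_{j=0}^N\binom Nj_{\!\zeta}^{2}\,(j)_\zeta!\;F_\beta^{N-j}p_jE_\beta^{N-j},\qquad p_j\in\bA[K_\beta^{\pm1}].
\]
Here $p_0=\pm1$, and $p_N$ is a unit of $\bA$ times $K_\beta^{-N}\prod_{i=0}^{N-1}(K_\beta^2-\zeta^i)$. The terms with $0<j<N$ are divisible by $h^2$, and $(N)_\zeta!$ has a simple zero at $h=0$. Hence
\[
b=c_1(K_{2N\beta}-1)+c_2\,y_\beta x_\beta,\qquad c_1\ne0 .
\]

For every other unordered pair we claim that $b\in\hat Y\cap J$. Let $\sigma,\sigma'$ be the diagonal automorphisms of $w,w'$. Let $g$ be one of the $E_i,F_i,K_\mu$, with $\sigma(g)=sg$ and $\sigma'(g)=s'g$. Write $\tilde wg-sg\tilde w=ha$ and $\tilde w'g-s'g\tilde w'=ha'$. In $U$ we get
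\[
bg-ss'gb=(wa'-cs\,a'w)+(s'aw'-c\,w'a).
\]
This vanishes, because $\sigma(a')=cs\,a'$ and $\sigma'(a)=c^{-1}s'a$. So $b$ is quasi-central.

Moreover, $\tilde w$ and $\tilde w'$ lie in the same half $U_\bA^0U_\bA^\pm$ for some simple system of the chain. For $(x_{\beta_i},y_{\beta_j})$ or $(y_{\beta_i},x_{\beta_j})$ with $i<j$, take $\Pi_{i+1}$; otherwise take $\Pi$. For that system $b\in K_\mu U^\pm$ for some $\mu$, so $b\in\hat Y$ by Lemma \ref{powers}(2). Its weight is nonzero, so $b\in J$.

Assertion (1) now follows by moving the factors of one central monomial past those of another.

For (2), the automorphism of $x_\beta$ has finite order, fixes $\Z$ and $x_\beta$, and lifts to $U_\bA$. Given $z\in\Z$, choose an invariant lift and let $D_\beta(z)$ be the class of $h^{-1}[\tilde x_\beta,\tilde z]$. This class is invariant, so it commutes with $x_\beta$, and
\[
\{x_\beta^{2\ell},z\}=2\ell\,x_\beta^{2\ell-1}D_\beta(z).
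\]
Thus $D_\beta$ is a well-defined derivation that vanishes on $\ZH$. Move $\tilde x_\beta$ through $\tilde w$. Modulo $J^m$, only the factors $y_\beta$ contribute. Their contributions are equal, since $x_\beta$ commutes with $y_\beta$ and $K_{2N_\beta\beta}$ is central.
\end{proof}

Let $\tr\colon\Z\to\Z_0$ be the trace of the free $\Z_0$-algebra $\Z$. Modulo $J_0$, its discriminant becomes that of the domain $\pi(\Z)$ over $k[\Gamma_0]$, so it is nonzero. Hence a derivation of $\Z$ that vanishes on $\Z_0$ is zero, and
\[
\ZH=\{z\in\Z\mid\{\Z_0,z\}=0\}.
\]
Derivations that preserve $\Z_0$ commute with $\tr$. By Lemma \ref{bracket}(1), therefore,
\begin{equation}\label{trace}
\tr(\ZH)\subset R:=\Z_0\cap\ZH .
\end{equation}
Also, $\ZH$ has weight zero. Indeed, brackets with the $K_i^\ell$ show that its weights are orthogonal to $Q$. By Theorem B they lie in $\mathbb Q\Phi_{\bar0}$, where the form is nondegenerate.

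\begin{lemma}\label{divide}
Let $d\in R$, with $d=0$ or $\pi(d)\ne0$. Let $\p\subset k[\Gamma_0]$ be a prime containing no $K_{2N_\beta\beta}-1$ with $\beta\in\an$, and let $\mathfrak P=\p+J_0\subset\Z_0$. If $z\in\ZH$ and $\pi(z)\in\pi(d\Z)$, then $z\in d\,\Z_{\mathfrak P}$.
\end{lemma}

\begin{proof}
Localize at $\p$. We show that for every $m\ge1$ there is $z_1\in\Z_\p$ of weight zero with $z'=z-dz_1\in J^m$. For $m=1$ this is the hypothesis.

Given such a $z'$, Theorem B and \eqref{barZ} allow us to write
\[
z'\equiv\sum a_{w,\nu}\,w\,C_\nu\pmod{J^{m+1}},\qquad a_{w,\nu}\in k[\Gamma_0]_\p ,
\]
where $w$ runs over weight zero monomials of degree $m$ in the $x$'s and $y$'s. We have $D_\beta z'=-d\,D_\beta z_1$. Since $\operatorname{gr}_JU$ is free over $k[\Gamma_0]$, the class of $D_\beta z'$ in $J^{m-1}/J^m$ is divisible by $\pi(d)$. This class is $\sum a_{w,\nu}D_\beta(w)C_\nu$.

By \eqref{barZ}, the elements $w'C_\nu$ with $w'$ of degree $m-1$ belong to a basis of $J^{m-1}/J^m$ over $k[\Gamma_0]_\p$. Every $w$ contains some $y_\beta$, and $K_{2N_\beta\beta}-1$ is a unit. So Lemma \ref{bracket}(2) shows that $\pi(d)$ divides all $a_{w,\nu}$. We can therefore change $z_1$ so that $z'\in J^{m+1}$.

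Every power of $J_0$ contains $\Z_0\cap J^m$ for large $m$. Krull's intersection theorem, applied to $\Z_{\mathfrak P}/d\Z_{\mathfrak P}$, completes the proof.
\end{proof}

\subsection{Proof of Theorem A}
We now allow any $q$ satisfying \eqref{adm}.

\emph{Step 1: $\HC$ embeds $\ZH$ in $\Sup$.}
If $q$ is not a root of unity, then $\mathcal A_\beta=\mathcal A_\beta^\circ$. The claim follows from Lemmas \ref{faith} and \ref{levi} and from \eqref{inv}.

Let $q$ have order $\ell$. Injectivity is Lemma \ref{divide} with $d=0$ and $\p=0$. Let $z\in\ZH$ and $\beta\in\an$, and assume, as we may, that $\beta$ is simple. Take a weight zero lift and write $\pi_{\{\beta\}}(\tilde z)=\sum a_{\mu,j}K_\mu\Omega^j$, using \eqref{omega} over $\bA$. Put $n=2\ell N_\beta$. Then
\[
\pi_{\{\beta\}}[E_\beta^n,\tilde z]=\sum a_{\mu,j}\big(t^{-n(\mu,\beta)}-1\big)K_\mu\Omega^jE_\beta^n
\]
is divisible by $h^2$. So $h$ divides $a_{\mu,j}$ unless $(\mu,\beta)=0$. Hence $\HC(z)\in\mathcal A_\beta^\circ$, and we conclude as before.

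\emph{Step 2: specialization.}
Suppose that a central element $z_f\in U_t$ has Harish-Chandra image $f\in k[\Gamma]$. Let $j\ge0$ be minimal with $h^jz_f\in U_\bA$. If $j>0$, the class of $h^jz_f$ is a nonzero element of $\ZH$ killed by $\HC$, contrary to Step 1. So $z_f$ specializes to an element of $\ZH$ with image $f$, which we again call $z_f$.

By Proposition \ref{generic}, this proves the theorem in case (a) when $q$ is not a root of unity.

\emph{Step 3: divisors of $z_f$.}
Assume case (a), with $q$ of order $\ell$. We claim:
\begin{equation}\label{unit}
\text{if $0\ne f\in\mathcal J$, $z_f=ab$ with $a,b\in\Z_0$, and $\pi(a)$ is a unit, then $a$ is a unit.}
\end{equation}
Fix a height, and grade the domain $\hat Y$ in two ways by
\[
\deg_\pm\big(Z^-_{-\beta}K_\mu Z^+_{\beta'}\big)=\hgt(\mu)\pm\tfrac12\hgt(\beta+\beta').
\]
The \emph{width} of a nonzero element is its largest $\deg_+$ minus its smallest $\deg_-$. Width is additive on products. The homomorphism $\pi$ does not increase it, and it vanishes only on scalar multiples of the $K_\mu$. By \eqref{tight}, $z_f$ and $\pi(z_f)$ have the same width. Hence so do $a$ and $\pi(a)$, which proves \eqref{unit}.

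\emph{Step 4: surjectivity in case \textup{(a)} at a root of unity.}
Suppose $z\in\ZH$ and $\HC(z)\in k[\Gamma_0]$. Then $z$ and $\tr(z)/[\Gamma_1:\Gamma_0]$ have the same image, so they are equal by \eqref{trace} and Step 1. Thus
\begin{equation}\label{R}
R=\{z\in\ZH\mid\HC(z)\in k[\Gamma_0]\}.
\end{equation}
Put $\vartheta=\prod_{\alpha\in\iso}(K_{4\ell\alpha}-1)$. Then $\vartheta\,k[X]^W\subset\mathcal J$. The element $d=z_\vartheta$ lies in $R$ by \eqref{R}, and $\pi(d)=\vartheta$.

Let $f\in\Sup$ and $z=z_{\vartheta f}$. It suffices to show that $z\in d\Z$, for then $z/d$ lies in $\ZH$ and has image $f$. By Theorem B(2) we have $f\in\HC(\Z)$, so $\pi(z)\in\pi(d\Z)$. Since $\Z$ is free over the normal domain $\Z_0$, we need only show that $z\in d\Z_{\mathfrak Q}$ for each prime $\mathfrak Q\subset\Z_0$ of height one containing $d$.

The class group is finite, so $\mathfrak Q$ is the radical of a principal ideal $(a)$, and $a$ divides a power $d^j=z_{\vartheta^j}$. By \eqref{unit}, $\pi(a)$ lies in a prime $\p\subset k[\Gamma_0]$ of height one. This prime contains $K_{4\ell\alpha}-1$ for some isotropic $\alpha$. So it contains no $K_{2N_\beta\beta}-1$ with $\beta\in\an$. The prime $\mathfrak P=\p+J_0$ contains $a$, hence $\mathfrak Q$. Lemma \ref{divide} now gives $z\in d\Z_{\mathfrak P}\subset d\Z_{\mathfrak Q}$.

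\emph{Step 5: case \textup{(b)}.}
Let $\check U$ be the algebra with Cartan lattice $Q$, so that $U=\check U/(K_\xi-1)$.

Suppose first that $q$ is a root of unity. By Theorem B(1), the center of $\check U$ maps onto $\Z$. This map is Poisson, so it sends the Poisson center into $\ZH$. By Theorem B(2), any $f\in\Sup$ lies in $\HC(\Z)$, so it lifts to an element of $k[Q]$ satisfying \eqref{sup1}. Discard the terms of the lift outside the preimage of $X$, and average over $W$. The result is still a lift of $f$ satisfying \eqref{sup1}, and Step 4 applies to it.

Suppose now that $q$ is not a root of unity. For $A(n,n)$ with $n\ge2$, \cite[Theorem A]{LWY} states that every $W$-invariant element supported on $X$ and satisfying \eqref{sup1} is the image of a central element of $U_t$. (The sums there run over $\nu+\ZZ\alpha$. They agree with ours because $\alpha\notin X$.) Step 2 finishes this case.

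For $A(1,1)$, take the distinguished simple roots. Then $\Gamma=\ZZ\alpha_1\oplus\ZZ\alpha_2$ and $\alpha_3=-\alpha_1-2\alpha_2$. Moreover $X=\ZZ\alpha_1\oplus\ZZ\alpha_3$, $k[X]^W=k[u,v]$, and
\[
v-u=(K_2-K_2^{-1})(K_1K_2-K_1^{-1}K_2^{-1}).
\]
Write $f\in\Sup$ as $\sum_jK_1^jf_j$ with $f_j\in k[K_2^{\pm2}]$. By \eqref{sup1} and \eqref{sup2}, $(K_2^2-1)^2$ divides $f_j$ for $j\ne0$. Since $-1\in W$, it also divides $f_0-f_0(1)$. So it divides $f-f_0(1)$, and by $W$-invariance so does $(K_1^2K_2^2-1)^2$. Therefore $\Sup\subset k+(u-v)^2k[u,v]$.

Conversely, for any polynomial $g$, the element
\[
g\big(K_1+K_1^{-1},K_3+K_3^{-1}\big)\prod_{\alpha\in\Phi_{\bar1}^+}(K_\alpha-K_{-\alpha})\in k[Q]
\]
lies in $\mathcal J$, so it is the image of a central element of $\check U$. It maps to $(u-v)^2g(u,v)$. Hence $k+(u-v)^2k[u,v]\subset\HC(\Z)\subset\Sup$, and the three spaces are equal. \qed

\section{Center of quantum superalgebras}\label{s6}

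\subsection{Proof of Theorem C}
Put $X_0=X\cap\Gamma_0$. By Theorem A and \eqref{R}, $\HC$ identifies $R$ with $k[X_0]^W$.

For $\beta\in\Phi_{\bar0}$, let $\beta'\in\{\beta,\beta/2\}$ be the corresponding reduced root. If $\beta'\ne\beta$, then $\g$ is of type II, so $\ell$ is odd. In all cases $N_\beta\beta=N_{\beta'}\beta'$. Put $\beta^*=2N_\beta\beta\in X_0$. We shall use that
\begin{equation}\label{N}
\langle\mu,\beta\rangle\in2\ZZ\ \text{ and }\ q^{(\mu,\beta)}=1\quad\Longrightarrow\quad\langle\mu,\beta\rangle\in2N_\beta\ZZ .
\end{equation}

\emph{Step 1: the lattices.}
Let $\eta_i$ be the simple roots of $\Phi_{\bar0}$, and let $\alpha_s$ be the odd distinguished simple root. Together they generate $Q$. Suppose that $\nu\in\Gamma$ and $n_i\in\ZZ$ satisfy $q^{(\nu,\eta_i)}=q^{n_i(\eta_i,\eta_i)}$. We claim that some $\mu\in\nu+\Gamma_0$ has $\langle\mu,\eta_i\rangle=2n_i$ for all $i$. Such a $\mu$ lies in $X$.

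In type I, the $\eta_i$ and $\alpha_s$ form a basis of $Q$, and we also prescribe $(\mu,\alpha_s)=(\nu,\alpha_s)$. In type II we have $2\alpha_s=\sum c_i\eta_i$ with $c_i\in\ZZ$. The number $(\eta_i,\eta_i)$ is even unless $\langle Q,\eta_i\rangle\subset2\ZZ$. That happens only for the short root $\varepsilon_m$ of $B(m,n)$, where $c_i=-2$. So the prescribed values define an integral functional on $Q$, which comes from some $\mu\in\Gamma$. Since $\ell$ is odd, $\mu-\nu\in\Gamma_0$.

Applied to $\nu\in\Gamma_1$, the claim gives $\Gamma_1=X+\Gamma_0$. Applied to $\nu=0$, it gives $\varpi_i\in X_0$ with $\langle\varpi_i,\eta_j\rangle=2N_{\eta_j}\delta_{ij}$. By \eqref{N}, the lattice $X_0$ with the roots $\beta^*$ is therefore the root datum of a reductive group with simply connected derived group and Weyl group $W$.

For such a root datum, $k[X_0]^W$ is a polynomial ring over a Laurent polynomial ring, and $k[X_0]$ is free over it \cite{St}. Moreover, by \cite[Section 1]{KL}, the pairing $(a,b)\mapsto\mathsf W(ab)$ on $k[X_0]$ is perfect over $k[X_0]^W$, where
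\[
\mathsf W(f)=\sum_{w\in W}w\Big(f\prod_{\beta\in\Phi_{\bar0}^+}(1-K_{-\beta^*})^{-1}\Big).
\]
By Demazure's formula, $\mathsf W$ lies in the algebra of operators generated by $k[X_0]$, $W$ and the divided differences $\nabla_\beta=(1-K_{\beta^*})^{-1}(1-s_\beta)$.

\emph{Step 2: descent.}
Put $B=\HC(\Z)\cap k[X]$, and choose the representatives $\nu$ in $X$. Since $\HC(C_\nu)\in K_\nu k[2Q]$, the $\HC(C_\nu)$ are a basis of $B$ over $k[X_0]$. So $\HC(\Z)=k[\Gamma_0]\otimes_{k[X_0]}B$.

The space $\mathcal A_{\beta'}\cap k[X]$ is spanned by the $K_\mu(K_\beta+K_{-\beta})^j$ with $q^{(\mu,\beta)}=1$ and $\mu+j\beta\in X$. The group $W$ permutes these spaces. By Theorem B(2), $B$ is $W$-stable and $B^W=\Sup$. By \eqref{N}, $\nabla_\beta$ preserves $\mathcal A_{\beta'}\cap k[X]$.

Let $f\in B$, and let $\p\subset k[\Gamma_0]$ be a prime of height one. If $1-K_{\beta^*}\notin\p$, then clearly $\nabla_\beta f\in\HC(\Z)_\p$. If $1-K_{\beta^*}\in\p$, the same follows from Proposition \ref{local} with $\Sigma=\{\beta'\}$. Hence $\nabla_\beta B\subset B$, and $\mathsf W(B)\subset B^W$.

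Let $e_i,e_i^*$ be dual bases of $k[X_0]$ over $k[X_0]^W$. The identity $\sum_ie_i\mathsf We_i^*=1$ holds on $k[X_0]$. By linear independence of field automorphisms, it holds in the skew group ring of $W$ over the fraction field of $k[X_0]$, hence also on $k[X]$. So $f\mapsto\sum_ie_i\otimes\mathsf W(e_i^*f)$ is inverse to the multiplication map $k[X_0]\otimes_{k[X_0]^W}B^W\to B$. We conclude that
\begin{equation}\label{descent}
\HC(\Z)=k[\Gamma_0]\otimes_{k[X_0]^W}B^W .
\end{equation}
In addition, $B^W$ is finitely generated and projective over $k[X_0]^W$, hence free \cite{Sw}.

\emph{Step 3.}
By Theorem A we may choose a basis $z_1,\dots,z_n$ of $\ZH$ over $R$. By \eqref{descent}, it becomes a basis of $\Z/J_0\Z$ over $k[\Gamma_0]$. Let $a\in\Z_0$ be the determinant of the $z_i$ with respect to the $C_\nu$. Then $\pi(a)$ is a unit.

The element $d'=\det(\tr(z_iz_j))$ is a nonzero multiple of $a$, and it lies in $R$ by \eqref{trace}. With $d=z_\vartheta$ as before, $a$ divides $dd'=z_f$, where $f=\vartheta\,\HC(d')\in\mathcal J$. By \eqref{unit}, $a$ is a unit. So the $z_i$ are a basis of $\Z$ over $\Z_0$. \qed

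\subsection{Two examples}

\begin{example}\label{ex1}
Theorem C can fail in type II at even order. Take $\g=\mathfrak{osp}(1|2)$ with odd simple root $\alpha$ of square length $\pm1$. Let $\ell=8$, and let $\Gamma=\ZZ\alpha$, which is simply connected. Then $X=2\Gamma$ and $\Gamma_0=8\Gamma$, so $\HC(\Z_0\ZH)\subset k[2\Gamma]$. But $K_\alpha^4\Omega$ is central, and its image is a nonzero multiple of $K_\alpha^5-K_\alpha^3$. Compare \cite{AB}.
\end{example}

\begin{example}\label{ex2}
The center need not be generated by $\Z_0$ and the specialized generic center. Take $\g=\mathfrak{osp}(4|2)$ with $(\varepsilon_i,\varepsilon_i)=1=-(\delta,\delta)$. Let $\Gamma=\operatorname{Hom}(Q,\ZZ)$ and let $\ell\ge3$ be odd. By Lemma \ref{levi} for $U_t$, the subalgebra in question has Harish-Chandra image inside $k[\Gamma_0]\mathcal J$.

Put $\alpha=\varepsilon_1-\delta$, and for $s\in k^\times$ define characters of $U^0$ by
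\[
\tau_\pm(K_\mu)=s^{(\mu,\alpha)}q^{\pm(\mu,2\varepsilon_2)} .
\]
They agree on $k[\Gamma_0]$. They also agree on $\mathcal J$: the terms with $(\mu,\alpha)\neq0$ cancel, and $-1\in W$. On the other hand,
\[
f=(K_{2\varepsilon_1}-K_{-2\varepsilon_1})(K_{2\varepsilon_2}-K_{-2\varepsilon_2})\,\frac{K_{2\ell\delta}-K_{-2\ell\delta}}{K_{2\delta}-K_{-2\delta}}
\]
lies in $k[X]^W$. Modulo $K_{2\alpha}-1$ it equals $(K_{2\varepsilon_2}-K_{-2\varepsilon_2})(K_{2\ell\delta}-K_{-2\ell\delta})$, which is fixed by $\gamma_\alpha$. So $f\in\Sup\subset\HC(\Z)$. Yet
\[
\tau_\pm(f)=\pm(q^4-q^{-4})(s^{2\ell}-s^{-2\ell}),
\]
and these two values differ for general $s$.
\end{example}

\begin{thebibliography}{LWY}

\bibitem[AAB]{AAB} B. Abdesselam, D. Arnaudon, M. Bauer, \emph{Centre and representations of $U_q(sl(2|1))$ at roots of unity}, arXiv:q-alg/9605015.

\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono, M. Yakimov, \emph{Poisson orders on large quantum groups}, arXiv:2008.11025.

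\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016); arXiv:1405.6681.

\bibitem[AB]{AB} D. Arnaudon, M. Bauer, \emph{Scasimir operator, scentre and representations of $U_q(osp(1|2))$}, arXiv:q-alg/9605020.

\bibitem[BY1]{BY1} P. Batra, H. Yamane, \emph{Centers of generalized quantum groups}, J. Pure Appl. Algebra 222 (2018); arXiv:1309.1651.

\bibitem[BY2]{BY2} P. Batra, H. Yamane, \emph{Natural elements of center of generalized quantum groups}, arXiv:1901.05234.

\bibitem[DK]{DK} C. De Concini, V. G. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[DKP]{DKP} C. De Concini, V. G. Kac, C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992).

\bibitem[FP]{FP} E. Friedlander, B. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988).

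\bibitem[Go]{Go} M. Gorelik, \emph{The Kac construction of the centre of $U(\g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. 11 (2004).

\bibitem[He]{He} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010); arXiv:0710.4521.

\bibitem[HY]{HY} I. Heckenberger, H. Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina 51 (2010); arXiv:0810.1621.

\bibitem[JL]{JL} A. Joseph, G. Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. 116 (1994).

\bibitem[Ka]{Kac} V. G. Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. USA 81 (1984).

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).

\bibitem[LTV]{LTV} I. Losev, A. Tsymbaliuk, T. Vu, \emph{On De Concini--Kac forms of quantum groups}, arXiv:2601.06696.

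\bibitem[LWY]{LWY} Y. Luo, Y. Wang, Y. Ye, \emph{On the Harish-Chandra homomorphism for quantum superalgebras}, Comm. Math. Phys. 393 (2022); arXiv:2111.04023.

\bibitem[Ra]{Ra} D. E. Radford, \emph{On oriented quantum algebras derived from representations of the quantum double of a finite-dimensional Hopf algebra}, J. Algebra 270 (2003).

\bibitem[SV]{SV} A. N. Sergeev, A. P. Veselov, \emph{Grothendieck rings of basic classical Lie superalgebras}, Ann. of Math. 173 (2011).

\bibitem[St]{St} R. Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).

\bibitem[Sw]{Sw} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).

\bibitem[Ta]{Tan} T. Tanisaki, \emph{The center of a quantized enveloping algebra at an even root of unity}, arXiv:1303.6406.

\bibitem[Ya]{Ya} H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci. 35 (1999).

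\end{thebibliography}

\end{document}
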